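# Stein's method for Conditional Central Limit Theorems with unbounded jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey and Terlov used exchangeable pairs to bound the Wasserstein distance between $(W\mid Y=k)$ and a Gaussian law when $Y$ is a lattice variable that changes by at most one. We allow $Y$ to be a lattice vector whose increments have infinite range. We impose no separate linearity condition on each increment, and we also bound the Kolmogorov distance. A trace inequality converts the error terms into unconditional moments with no loss in the rate. We obtain the optimal rate for locally dependent sums given a lattice vector. We also obtain the rate $n^{-1/2}$ for subgraph counts given the number of edges in exponential random graphs satisfying a Poincaré inequality, where convergence was conjectured by Fang, Liu, Su and Wang. A matching lower bound answers a question of Dey and Terlov in the negative.

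*MSC2020:* 60F05, 60B10, 05C80. *Keywords:* Stein's method, exchangeable pair, conditional law, Berry–Esseen bound, exponential random graph.

## 1. Introduction

Stein's method [Ste] gives sharp rates in the Central Limit Theorem for many dependent systems. A Conditional Central Limit Theorem (CCLT) concerns the law of $W$ on an event $\{Y=k\}$. The probability of that event is usually no larger than the error in the joint normal approximation of $(W,Y)$, so the joint theorem says nothing about it. This article gives general conditions under which the conditional law nevertheless converges at the optimal rate.

### 1.1. Conditional Central Limit Theorem

For sums of independent vectors, CCLTs were proved with characteristic functions by Holst [Hol]. Rates are due to Bolthausen [Bol], Guo and Peterson [GP], and Klein, Lagnoux and Petit [KLP]. Janson [Jan] proved asymptotic normality of subgraph counts in the uniform graph with a given number of edges. Local limit theorems for Erdős–Rényi subgraph counts appear in [SS, SSZ]. These arguments rely on an underlying independence structure.

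### 1.2. Stein's method under conditioning

Our starting point is the work of Dey and Terlov [DT]. Their main theorems [DT, Theorems 2.4 and 3.1] assume that $Y$ is scalar and that $\Delta Y\in\{-1,0,1\}$. Stein's regression conditions must hold separately on $\{\Delta Y=1\}$ and $\{\Delta Y=-1\}$. In their applications these theorems give the Wasserstein rate $n^{-1/2+\varepsilon}$.

Fang, Liu, Su and Wang [FLSW, Proposition 2.1] removed the change of variables needed in [DT]. They permit other values of the scalar $\Delta Y$, but use only the moves $\pm1$ and require linearity on those moves. They proved the Wasserstein rate $n^{-1/2+\varepsilon}$ for the wedge count given the edge count in subcritical exponential random graphs. For general subgraphs they conjectured a CCLT [FLSW, Conjecture 1.1]. Sharp unconditional rates in this model are in [LLL].

We go beyond these results in four ways.

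1. The variable $Y$ takes values in $\mathbb Z^m$, and $\Delta Y$ may have infinite range. Unit jumps need not occur. This addresses Questions 2 and 3 of [DT], within the limits described in Section 6.
2. We bound the Kolmogorov distance directly, without assuming that $\Delta W$ is bounded.
3. We remove the loss of $n^{\varepsilon}$ in the applications.
4. We prove the conjectured CCLT for general subgraphs with rate $n^{-1/2}$. We show that this rate cannot be improved, so the answer to [DT, Question 4] is negative.

### 1.3. Strategy

Let $(X,X')$ be an exchangeable pair. For $U=u(X)$, write $U'=u(X')$ and $\Delta U=U'-U$. Let $W\in\mathbb R^d$ and $Y\in\mathbb Z^m$ be functions of $X$, and put $J=\Delta Y$. Define
$$g_U(k)=\mathbb E(U1_{Y=k}),\qquad \nabla_jg(k)=g(k-j)-g(k).$$
Take an $\mathbb R^d$-valued function $D=D(X,X')$, and set
$$D^*=D(X',X),\qquad M_j=\mathbb E(D^*1_{J=j}\mid X).$$
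The classical choice is $D=\Delta W/(2\lambda)$. General antisymmetric choices appear in [Ste, Cha].

For bounded $f:\mathbb R^d\to\mathbb R^d$, exchangeability gives $\mathbb E[D\cdot f(W')1_{Y=k}]=\mathbb E[D^*\cdot f(W)1_{Y'=k}]$. Splitting the right side according to $J$, we obtain
$$\mathbb E\big[D\cdot(f(W')-f(W))1_{Y=k}\big]=\mathbb E\big[(D^*-D)\cdot f(W)1_{Y=k}\big]+\sum_{j\ne0}\nabla_jg_{M_j\cdot f(W)}(k).\tag{1.1}$$
The last sum is the cost of conditioning.

Suppose that $\mathbb E(D^*-D\mid X)=W$ and that $W$ is uncorrelated with $Y$. Then $\sum_j(\mathbb EM_j)j^T=0$. For scalar unit jumps and antisymmetric $D$, this forces each $\mathbb EM_j$ to vanish. For general jumps the individual means can diverge. We use the linear relation between them to turn their contribution into *second* differences in $k$, which we bound by applying exchangeability twice.

### 1.4. Toy Example

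Let $X_1,\dots,X_n$ be independent and uniform on $\{-2,\dots,2\}$. Let $w$ take the values $-1,2,0,-2,1$ at these points. Then $W=(2n)^{-1/2}\sum w(X_i)$ and $Y=\sum X_i$ are uncorrelated. Resample a random coordinate and take $D=n\Delta W/2$. Then
$$(\mathbb EM_1,\dots,\mathbb EM_4)=\frac{\sqrt n}{25\sqrt2}\,(-1,1,1,-1).$$
The remainder attached to a unit jump thus has order $\sqrt n$, and the bounds of [DT, FLSW] do not tend to zero for this pair. The cancellation $-1+2+3-4=0$ involves all the jumps. Theorem 4.1 uses it to give the rate $n^{-1/2}$.

### 1.5. Assumptions

**Assumption I.** We have $\mathbb E|W|<\infty$ and $\mathbb E|D|(1+|\Delta W|)<\infty$. The remainders $R_1,R_2$ are defined by
$$\mathbb E(D^*-D\mid X)=W+R_1,\qquad \mathbb E(D\,\Delta W^T\mid X)=I_d+R_2.$$

**Assumption II.** A finite set $S=-S\subset\mathbb Z^m\setminus\{0\}$ generating $\mathbb Z^m$ is fixed, together with numbers $Q_s=Q_{-s}>0$. Put
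$$\rho_s=\frac{\mathbb P(J=s\mid X)}{Q_s}-1,\qquad \tau_s=\frac{\mathbb E(\Delta W1_{J=s}\mid X)}{Q_s},$$
$$\rho=\sum_{s\in S}|\rho_s|,\qquad\tau=\sum_{s\in S}|\tau_s|,\qquad\chi=\sum_{s\in S}\frac{1_{J=s}}{Q_s}.$$
The increment $J$ is not required to lie in $S$.

**Assumption III.** For $j\neq0$, write $M_j=\mu_j+U_j$, where the deterministic vectors $\mu_j$ satisfy
$$\mu:=\sum_{j\ne0}|j|^2|\mu_j|<\infty,\qquad\sum_{j\ne0}\mu_j\,j^T=0.$$

The choice $\mu_j=0$ is always allowed. Given enough moments, the choice $\mu_j=\mathbb EM_j$ is allowed when $W+R_1$ and $Y$ are uncorrelated, because
$$\mathbb E(D^*J^T)=\mathbb E[(D-D^*)Y^T]=-\operatorname{Cov}(W+R_1,Y).\tag{1.2}$$

### 1.6. Notations

- $Z$ is a standard Gaussian variable or vector.
- $d_{\mathcal W}$ and $d_{\mathcal K}$ are the Wasserstein-1 and Kolmogorov distances.
- $|\cdot|$ is the Euclidean or Hilbert–Schmidt norm, and $\|\cdot\|_r$ is the $L^r$ norm.
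- $p_k=\mathbb P(Y=k)$ and $p_*=\sup_kp_k$. We condition only on values with $p_k>0$.
- $\|V\|_*=\sup_k\mathbb E(|V|1_{Y=k})$.
- $c,C$ are positive constants that may change from line to line.

### 1.7. Road Map

Sections 2 and 3 state the general bounds. Section 4 contains the applications, with the graph computations deferred to Appendix A. The general bounds are proved in Section 5, and Section 6 describes what remains open.

## 2. Main results: Univariate Case

In any dimension, define
$$\begin{aligned}\mathcal E={}&\|R_1\|_*+\|R_2\|_*+\sum_{j\ne0}|j|\,\Big\||U_j|(\rho+\chi|\Delta W|)+\chi|\Delta U_j|\Big\|_*\\&+\mu\,\Big\|\rho^2+\chi\rho|\Delta W|+\chi\sum_{s\in S}\big(|\Delta\rho_s|+|\Delta\tau_s|\big)\Big\|_*,\\[2pt]\Theta={}&|D||\Delta W|+\mu\chi\,(|\Delta W|+\tau).\end{aligned}$$

**Theorem 2.1 (General jumps).** *Let $d=1$, let $m\ge1$, and suppose Assumptions I–III hold. There is $C=C(S)$ such that, for every $k$,*
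$$p_k\,d_{\mathcal W}\big((W\mid Y=k),Z\big)\le C\big(\mathcal E+\|\Theta\,\Delta W\|_*\big).\tag{2.1}$$
*Moreover, for every $\delta>0$,*
$$p_k\,d_{\mathcal K}\big((W\mid Y=k),Z\big)\le C\Big(\mathcal E+\|(1+|W|)\Theta\,\Delta W\|_*+\delta p_*+\frac{\|(V_\delta-\delta)_+\|_*}{\delta}\Big),\tag{2.2}$$
*where $V_\delta=\mathbb E\big[\Theta|\Delta W|(1+|\Delta W|^2/\delta^2)\mid X\big]$.*

In the setting of [DT], the proof visits only two values of $Y$ and gives the following form.

**Proposition 2.2 (Unit jumps).** *Let $d=m=1$ and $Q,\lambda,\psi>0$. Let $a_\pm\ge0$ with $a_++a_-=1$. Suppose that*
$$\mathbb P(J=\pm1\mid X)=Q+R_{0,\pm},\qquad \mathbb E(\Delta W1_{J=\pm1}\mid X)=-\lambda(a_\pm\psi W+R_{1,\pm}),$$
*and $\mathbb E(|\Delta W|^21_{J=-1}\mid X)=\lambda(\psi+R_{2,-})$, with $\mathbb EW^2<\infty$. Then $p_k\,d_{\mathcal W}((W\mid Y=k),Z)$ is at most an absolute constant times*
$$\mathbb E\Big[\Big(\frac{|R_{1,-}|+|R_{2,-}|}\psi+\frac{|WR_{0,-}|+|\Delta W|}Q+\frac{|\Delta W|^3}{\lambda\psi}\Big)1_{Y=k}+\Big(\frac{|R_{1,+}|}\psi+\frac{|WR_{0,+}|}Q\Big)1_{Y=k-1}\Big].$$

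For $a_\pm=1/2$, this recovers [DT, Theorem 2.4] up to an absolute constant. A version with unequal $a_\pm$ is already in [FLSW].

In [DT, Remark 2.5], conditional errors are estimated by Hölder's inequality, which costs a small power of $p_k$. The next result avoids that cost.

**Theorem 2.3 (Trace inequality).** *Under Assumption II, let $r>m$ and $\sigma>0$ satisfy $\|\rho\|_{2r}\le1/\sigma$. Then every $U=u(X)$ satisfies*
$$\|U\|_*\le C(S,r)\,\sigma^{-m}\big(\|U\|_{2r}+\sigma\|\chi\,\Delta U\|_r\big).$$
*In particular, $p_*\le C\sigma^{-m}$.*

This is a discrete counterpart of density estimates in Malliavin calculus such as those in [BC]. For $U=1$ and $m=1$, related smoothness bounds are due to Röllin and Ross [RöR].

**Remark 2.4 (Orders of magnitude).** With $\sigma$ as in Theorem 2.3, write $V=O_*(a)$ if
$$\mathbb E|V|^l+\sigma^m\big\||V|^l\big\|_*\le C_l\,a^l\qquad\text{for all integers }l\ge1.$$
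A deterministic bound $|V|\le Ca$ implies this. By the inequalities of Minkowski, Hölder and Jensen, such estimates can be added, averaged, multiplied and conditioned on $X$.

## 3. Main results: Multivariate Case

**Theorem 3.1.** *Suppose Assumptions I–III hold with $d,m\ge1$. There is $C=C(S,d)$ such that, for every $k$ and every $\varepsilon\in(0,1]$,*
$$p_k\,d_{\mathcal W}\big((W\mid Y=k),Z\big)\le C\Big(\mathcal E+\varepsilon p_k+\log(2/\varepsilon)\,\|\Theta\,\Delta W\|_*\Big).$$

## 4. Applications

### 4.1. Locally dependent sums given a lattice vector

Let $X_1,\dots,X_n$ be independent. Let $i\in A_i\subset\{1,\dots,n\}$, where $|A_i|\le L$ and each index lies in at most $L$ of the sets. Let $w_i\in\mathbb R$ and $y_i\in\mathbb Z^m$ be functions of $(X_l)_{l\in A_i}$, with $\mathbb Ew_i=0$. Put
$$W=n^{-1/2}\sum_iw_i,\qquad Y=\sum_iy_i.$$
Obtain $X'$ by resampling a uniformly chosen coordinate.

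**Theorem 4.1.** *Suppose that $\operatorname{Var}W=1$, that $\operatorname{Cov}(W,Y)=0$, and that $\|w_i\|_r+\|y_i\|_r\le c_r$ for all $i$ and $r\ge1$. Suppose also that $\mathbb P(J=s)\ge c_0>0$ for all $s\in S$. Then, for every $k$ and for $\mathsf d\in\{d_{\mathcal W},d_{\mathcal K}\}$,*
$$\mathsf d\big((W\mid Y=k),Z\big)\le\frac{C}{n^{m/2}p_k}\cdot\frac1{\sqrt n}.$$
*The constant depends only on $L$, $S$, $c_0$ and the $c_r$.*

By Chebyshev's inequality, the values $k$ with $n^{m/2}p_k<\varepsilon$ have total probability $O(\varepsilon^{2/(m+2)})$. So the rate at typical values is $n^{-1/2}$ in every fixed dimension $m$. This is optimal, since $W$ can be a normalized sum of random signs independent of $Y$.

*Proof.* Join two indices if they lie in a common $A_i$. This graph has degrees at most $L^2$. Call $\Phi=n^{-1}\sum_i\phi_i$ a *local average of size $a$* if each $\phi_i$ depends only on coordinates within a fixed distance of $i$, and $\|\phi_i\|_r\le C_ra$ for all $r$.

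Such a sum splits into boundedly many sums of independent terms, and one resampling affects boundedly many terms. Hence $\|\Phi-\mathbb E\Phi\|_r\le C_ran^{-1/2}$ and $\|\Delta\Phi\|_r\le C_ra/n$.

Take $Q_s=\mathbb P(J=s)$. Then $\chi$ is bounded, and each $\rho_s$ is a centered local average of size $1$. So Theorem 2.3 applies with $r=m+1$ and $\sigma=c\sqrt n$. Applying it to $|\Phi-\mathbb E\Phi|^l$ gives the first two of the estimates
$$\Phi-\mathbb E\Phi=O_*(an^{-1/2}),\qquad\Phi=O_*(a),\qquad\Delta\Phi=O_*(a/n).\tag{4.1}$$
The third follows because $\mathbb E(|\Delta\Phi|^l\mid X)$ is a local average of size $(a/n)^l$. In particular,
$$W=O_*(1),\qquad \Delta W,\ \rho,\ \tau=O_*(n^{-1/2}),\qquad\Delta\rho_s,\ \Delta\tau_s=O_*(n^{-1}).$$

Let $w_i=\sum_{\emptyset\ne A\subset A_i}w_{i,A}$ be the Hoeffding decomposition. Set
$$G=\sqrt n\sum_{i,A}\frac{w_{i,A}}{|A|},\qquad D=\tfrac12\Delta G.$$
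Then $D=O_*(\sqrt n)$. Since $\mathbb E(\Delta w_{i,A}\mid X)=-|A|w_{i,A}/n$, we have $R_1=0$. The variable $\mathbb E(D\Delta W\mid X)$ is a local average of size $1$ with mean $\mathbb E[(D^*-D)W]=1$. Thus $R_2=O_*(n^{-1/2})$.

Because $1_{J=j}\le(|J|/|j|)^{m+3}$, the variable $M_j$ is a local average of size $\sqrt n\,|j|^{-m-3}$, uniformly in $j$. By (1.2) we may take $\mu_j=\mathbb EM_j$. Then
$$\mu\le C\sqrt n,\qquad U_j=O_*(|j|^{-m-3}),\qquad\Delta U_j=O_*(n^{-1/2}|j|^{-m-3}),\qquad\Theta=O_*(1).$$
So $\mathcal E$ and $\|(1+|W|)\Theta\Delta W\|_*$ are both $O(n^{-(m+1)/2})$.

Finally, let $\delta\ge n^{-1/2}$. The bound $\tau\le\mathbb E(\chi|\Delta W|\mid X)$ and Jensen's inequality give
$$V_\delta\le\Phi:=C\,\mathbb E\big[(|D|+\sqrt n)|\Delta W|^2(1+n|\Delta W|^2)^2\mid X\big].$$
This is a local average of size $n^{-1/2}$. With $\delta=\max(\mathbb E\Phi,n^{-1/2})$, estimate (4.1) gives $(V_\delta-\delta)_+=O_*(n^{-1})$. Theorem 2.1 now gives both bounds. ∎

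### 4.2. Subgraph counts given the number of edges in an exponential random graph

Let $N=\binom n2$, and identify graphs on $n$ vertices with $x\in\{0,1\}^N$. For a graph $H$, let $v(H),e(H),w(H),t(H)$ be its numbers of vertices, edges, wedges and triangles. A wedge is a pair of adjacent edges. Let $\operatorname{inj}(H,x)$ count the injective homomorphisms of $H$ into $x$. For fixed graphs $H_1,\dots,H_L$, the model is
$$\mathbb P(X=x)\propto e^{\mathcal H(x)},\qquad\mathcal H(x)=\sum_l\beta_l\,n^{2-v(H_l)}\operatorname{inj}(H_l,x).$$

Write $\partial_eV=V|_{x_e=1}-V|_{x_e=0}$ and $|\partial V|^2=\sum_e(\partial_eV)^2$. We assume
$$\max_l|\beta_l|\le C_0,\qquad\operatorname{Var}V\le C_0\,\mathbb E|\partial V|^2\quad\text{for all }V=V(X).\tag{P}$$

For $G(n,p)$, this is the Efron–Stein inequality. Let $\varphi(z)=e^z/(1+e^z)$. The model is *subcritical* if $H_1$ is an edge, $\beta_l>0$ for $l\ge2$, and the map $u\mapsto\varphi\big(2\sum_l\beta_le(H_l)u^{e(H_l)-1}\big)$ has a unique fixed point, at which its derivative is below one. Ganguly and Nam [GN, Theorem 2.1] proved the Poincaré inequality in (P) in the subcritical phase. They state it for fixed positive parameters. In [FLSW, LLL] it is used with $\beta_1$ of either sign and uniformly on compact subsets of the subcritical region. Our proof uses only (P).

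Let $Y$ be the number of edges. Fix an integer $k$ with $|k-\mathbb EY|\le C_0n$, and put $p=k/N$, $q=1-p$ and $\xi_e=X_e-p$. For a nonempty graph $K$ without isolated vertices, let $\gamma_K$ be the average of $\prod_{e\in K}\xi_e$ over all injective placements of $K$. As in [Jan], the density $F_H=\operatorname{inj}(H,X)/(n)_{v(H)}$ expands as
$$F_H=\sum_{K\subseteq E(H)}p^{e(H)-|K|}\gamma_K,\qquad\gamma_\emptyset=1.\tag{4.2}$$
The term of a single edge is $\gamma_{K_2}=(Y-k)/N$. We write $\wedge$ for the wedge and $\triangle$ for the triangle. Define
$$\theta_1=2q\sum_l\beta_lw(H_l)p^{e(H_l)-1},\qquad b_1=\frac{\theta_1pq}{(1-\theta_1)n},\qquad\sigma_1^2=\frac{p^2q^2}{(1-\theta_1)^2nN},$$
$$\theta_2=6q\sum_l\beta_lt(H_l)p^{e(H_l)-2},\qquad b_2=\frac{\theta_2p^2q^2}n,\qquad\sigma_2^2=\frac{3p^3q^3}{nN}.$$
Put $W_1=(\gamma_\wedge-b_1)/\sigma_1$ and $W_2=(\gamma_\triangle-b_2)/\sigma_2$. With $h_1=w(H)p^{e(H)-2}$ and $h_2=t(H)p^{e(H)-3}$, set
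$$b_H=p^{e(H)}+h_1b_1+h_2b_2,\qquad\sigma_H^2=h_1^2\sigma_1^2+h_2^2\sigma_2^2,\qquad\kappa_a=h_a\sigma_a/\sigma_H.$$

**Theorem 4.2.** *Assume (P), and let $H$ contain a wedge. For $n\ge n_0$ we have $1-\theta_1\ge c$ and, for $\mathsf d\in\{d_{\mathcal W},d_{\mathcal K}\}$,*
$$\mathsf d\Big(\Big(\frac{F_H-b_H}{\sigma_H}\,\Big|\,Y=k\Big),Z\Big)\le\frac C{\sqrt n}.$$
*Given $Y=k$, the vector $((F_H-b_H)/\sigma_H,W_1,W_2)$ is within Wasserstein distance $Cn^{-1/2}$ of $(\kappa_1Z_1+\kappa_2Z_2,Z_1,Z_2)$. The constants depend only on $C_0$, $H$ and $H_1,\dots,H_L$.*

In the subcritical region, this gives the CCLT of [FLSW, Conjecture 1.1], with a rate. It also removes the $\varepsilon$ from [FLSW, Theorem 1.1] and from the subgraph CCLT of [DT, Section 4.4].

Obtain $X'$ by resampling a uniformly chosen edge from its conditional law. Take $S=\{\pm1\}$ and $Q_{\pm1}=\mathbb P(J=1)$. Let $\pi_e=\varphi(\partial_e\mathcal H)$ be the conditional probability of $e$, and put $\eta_e=\pi_e-p$. For $e=\{i,j\}$, define
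$$u_1=\frac1{n-2}\sum_{l\ne i,j}(\xi_{il}+\xi_{jl}),\qquad u_2=\frac1{n-2}\sum_{l\ne i,j}\xi_{il}\xi_{jl}.$$
Write $\operatorname{av}$ for the average over ordered pairs $i\neq j$. Direct counting gives
$$\partial_e\gamma_\wedge=\frac{u_1}N,\quad\partial_e\gamma_\triangle=\frac{3u_2}N,\quad\operatorname{av}\xi_eu_1=2\gamma_\wedge,\quad\operatorname{av}\xi_eu_2=\gamma_\triangle,\quad\operatorname{av}u_1=2\gamma_{K_2},\quad\operatorname{av}u_2=\gamma_\wedge.\tag{4.3}$$
The following lemma is proved in Appendix A. Here $O_*$ refers to $m=1$ and $\sigma=cn$.

**Lemma 4.3.** *Under (P), the following hold for large $n$.*

*(i) We have $\chi\le C$, $\rho=O_*(n^{-1})$, $c/n\le p_k\le p_*\le C/n$ and $1-\theta_1\ge c$. For each $e'$, $\sum_e|\partial_{e'}\pi_e|\le C$.*

*(ii) We have $u_a,\eta_e=O_*(n^{-1/2})$ and $\gamma_K=O_*(n^{-1})$ for nonempty $K$. If $v(K)=3$, then $\gamma_K-\mathbb E\gamma_K=O_*(n^{-3/2})$. If $v(K)\ge4$, then $\gamma_K=O_*(n^{-2})$ and $\partial_e\gamma_K=O_*(n^{-3})$.*

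*(iii) Up to errors $O_*(n^{-2})$,*
$$\operatorname{av}u_1^2=2\gamma_\wedge+\frac{2pq}n,\qquad\operatorname{av}u_2^2=\frac{p^2q^2}n,\qquad\operatorname{av}u_1u_2=0,$$
$$\operatorname{av}\xi_eu_au_b=0,\qquad\operatorname{av}\eta_eu_a=\theta_a\operatorname{av}u_a^2.$$

*Proof of Theorem 4.2.* Let $W=(W_1,W_2)$. Evaluate $u_1,u_2$ at the resampled edge, and take the antisymmetric function
$$D=(D_1,D_2)=J\Big(\frac{u_1}{4(1-\theta_1)\sigma_1},\ \frac{u_2}{2\sigma_2}\Big).$$
Since $\sigma_a\asymp n^{-3/2}$, we have $D=O_*(n)$ and $\Delta W=O_*(n^{-1})$.

*First moments.* We have $-\mathbb E(Ju_a\mid X)=\operatorname{av}(\xi_e-\eta_e)u_a$. By (4.3) and Lemma 4.3(iii),
$$\operatorname{av}(\xi_e-\eta_e)u_1=2(1-\theta_1)(\gamma_\wedge-b_1)+O_*(n^{-2}),$$
$$\operatorname{av}(\xi_e-\eta_e)u_2=\gamma_\triangle-b_2+O_*(n^{-2}).$$
Thus $R_1=O_*(n^{-1/2})$. Since $\mathbb E(W+R_1)=0$, Lemma 4.3(ii) also gives $W=O_*(1)$.

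*Second moments.* Given $X$ and the chosen edge, $J^2$ has mean $2pq+(q-p)\xi_e+(1-2X_e)\eta_e$. Therefore
$$\mathbb E(J^2u_au_b\mid X)=2pq\operatorname{av}u_au_b+O_*(n^{-3/2}).\tag{4.4}$$
As $W_1=O_*(1)$, we have $\operatorname{av}u_1^2=2pq/((1-\theta_1)n)+O_*(n^{-3/2})$. Substituting this and Lemma 4.3(iii) into (4.4), and using the values of $\sigma_1,\sigma_2$, gives $R_2=O_*(n^{-1/2})$.

*Cost of conditioning.* Take $\mu_j=0$. The coordinates of $U_{\pm1}=M_{\pm1}$ are constants of order $n^{3/2}$ times
$$\operatorname{av}(1-X_e)\pi_eu_a\qquad\text{or}\qquad\operatorname{av}X_e(1-\pi_e)u_a.$$
These averages are $O_*(n^{-1})$ by (4.3) and Lemma 4.3(ii). Flipping an edge $e'$ changes them by at most $C/N$, because $\sum_e|\partial_{e'}\pi_e|$ and $\sum_e|\partial_{e'}u_a|$ are bounded. Hence
$$U_{\pm1}=O_*(n^{1/2}),\qquad|\Delta U_{\pm1}|\le Cn^{-1/2}.$$

It follows that $\mathcal E=O(n^{-3/2})$ and $\Theta\Delta W=O_*(n^{-1})$. Apply Theorem 3.1 with $\varepsilon=n^{-1/2}$ and use $p_k\ge c/n$. This gives the rate $n^{-1/2}$ for $(W\mid Y=k)$.

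*General $H$.* Define
$$W_H=\kappa_1W_1+\kappa_2W_2+R,\qquad R=\sigma_H^{-1}\sum_{K\subseteq E(H),\ v(K)\ge4}p^{e(H)-|K|}\gamma_K.$$
By (4.2), $W_H=(F_H-b_H)/\sigma_H$ on $\{Y=k\}$. Lemma 4.3(ii) gives $R=O_*(n^{-1/2})$ and $\Delta R=O_*(n^{-3/2})$. The first estimate proves both Wasserstein bounds.

Since $\kappa_1^2+\kappa_2^2=1$, all the estimates above remain valid for $W_H$ with the function $\kappa_1D_1+\kappa_2D_2$. For $\delta=n^{-1/2}$ we have $V_\delta=O_*(n^{-1})$. So the right side of (2.2) is $O(n^{-3/2})$, which proves the Kolmogorov bound. ∎

### 4.3. Wedges in a uniform graph: a lower bound

**Theorem 4.4.** *Let $k/N$ stay in a compact subset of $(0,1)$. There is $c>0$ such that, for large $n$, every affine function $T$ of the wedge count of the uniform graph with $n$ vertices and $k$ edges satisfies*
$$\min\{d_{\mathcal W}(T,Z),\,d_{\mathcal K}(T,Z)\}\ge cn^{-1/2}.$$

Question 4 of [DT] asks whether their subgraph CCLT holds with rate $n^{-1}$. When the edge count equals its mean, one coordinate of their vector is an affine function of the wedge count. So the answer is no.

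*Proof.* Condition $G(n,p)$ on $Y=k$, where $p=k/N$. Use $W=W_1$ and $D=D_1$, and put $\alpha=\sqrt{n/N}$. Now $\eta_e=0$ and $\theta_1=0$. So $R_1=0$, and the error in (4.4) is $O_*(n^{-2})$. From (4.3) and Lemma 4.3(iii),
$$R_2=\alpha W+O_*(n^{-1}),\qquad M_1=\tfrac12\big(pW-\alpha(Y-k)\big),\qquad M_{-1}=\tfrac12\big(qW+\alpha(Y-k)\big).$$

Let $f,f',f''$ be bounded. By Lemma 5.1 below, $\nabla_{\pm1}g_{f(W)}$ and $\nabla_{\pm1}g_{Wf(W)}$ are $O(n^{-2})$. Hence the sum in (1.1) equals $\alpha g_{f(W)}(k)+O(n^{-2})$. Expanding the left side of (1.1) and dividing by $p_k$, we get
$$\mathbb E\big[(1+\alpha W)f'(W)-(W+\alpha)f(W)\mid Y=k\big]=O(n^{-1}).\tag{4.5}$$

Constant $T$ is trivial, so by the symmetry of $Z$ we may write $T=(W-b)/a$ with $a>0$. Let $\varepsilon$ be either distance between $T$ and $Z$. We may assume $\varepsilon\le n^{-1/2}$. Theorem 4.2 and convergence of types then give $a\in[1/2,2]$ and $|b|\le1$ for large $n$.

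Fix an even, smooth, compactly supported $\phi$ with $\mathbb E\phi(Z)=0$ and $\mathbb EZ^2\phi(Z)=1$. With $f(w)=\phi((w-b)/a)$, equation (4.5) reads $\mathbb Eh(T)=O(n^{-1})$, where
$$h(t)=\big(a^{-1}(1+\alpha b)+\alpha t\big)\phi'(t)-(at+b+\alpha)\phi(t).$$
By parity and Gaussian integration by parts, $\mathbb Eh(Z)=\alpha\,\mathbb E(Z^2-1)\phi(Z)=\alpha$. The Lipschitz constant and the total variation of $h$ are bounded. So $\alpha\le C\varepsilon+C/n$, and $\alpha\asymp n^{-1/2}$ finishes the proof. ∎

## 5. Proofs of Main Results

The first lemma is the identity behind [DT, Lemma 5.1] and [FLSW, Lemma 2.1], written for a general jump. We keep it exact because we will apply it twice.

**Lemma 5.1.** *For integrable $U=u(X)$ and $s\in S$,*
$$\nabla_sg_U(k)=Q_s^{-1}\mathbb E(\Delta U1_{J=-s}1_{Y=k})+g_{U\rho_{-s}}(k)-g_{U\rho_s}(k-s).\tag{5.1}$$
*In particular,*
$$\|\nabla_sg_U\|_\infty\le\|\chi\Delta U\|_*+2\|U\rho\|_*.\tag{5.2}$$

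*Proof.* Exchangeability gives $\mathbb E(U1_{J=s}1_{Y=k-s})=\mathbb E(U'1_{J=-s}1_{Y=k})$. Write $U'=U+\Delta U$, and substitute $\mathbb P(J=\pm s\mid X)=Q_s(1+\rho_{\pm s})$. ∎

**Lemma 5.2.** *Let $f:\mathbb R^d\to\mathbb R^d$ be $C^1$, with Jacobian $f'$ and $|f|,|f'|\le B$. Put $\omega=\sup_{0\le t\le1}|f'(W+t\Delta W)-f'(W)|$. Then, for every $k$,*
$$\big|\mathbb E[(\operatorname{div}f(W)-W\cdot f(W))1_{Y=k}]\big|\le C(S)\big(B\mathcal E+\|\Theta\omega\|_*\big).$$

*Proof.* By scaling, take $B=1$. Write
$$f(W')-f(W)=f'(W)\Delta W+\mathrm{Err},\qquad|\mathrm{Err}|\le\omega|\Delta W|.\tag{5.3}$$
By (1.1) and Assumptions I and III, the quantity to be bounded is at most
$$\|R_1\|_*+\|R_2\|_*+\big\||D||\Delta W|\omega\big\|_*+\sum_j\|\nabla_jg_{U_j\cdot f(W)}\|_\infty+\Big\|\sum_j\mu_j\cdot\nabla_jg\Big\|_\infty,$$
where $g=g_{f(W)}$.

*The terms with $U_j$.* Each $j$ is a sum of at most $C|j|$ elements of $S$. So $\nabla_j$ is a sum of at most $C|j|$ translates of operators $\nabla_s$. Also $|\Delta(U_j\cdot f(W))|\le|\Delta U_j|+|U_j||\Delta W|$. By (5.2), these terms total at most $C\mathcal E$.

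*The term with $\mu_j$.* Let $\Gamma=\max_{s,t\in S}\|\nabla_t\nabla_sg\|_\infty$. The same decomposition gives $\|\nabla_i\nabla_jg\|_\infty\le C|i||j|\Gamma$. We use the identity
$$\nabla_{i+j}=\nabla_i+\nabla_j+\nabla_i\nabla_j$$
and its special case $\nabla_{-i}=-\nabla_i-\nabla_i\nabla_{-i}$. Building $j$ from the signed unit vectors $\pm\mathbf e_a$ one at a time, we find
$$\Big\|\nabla_jg-\sum_{a=1}^mj_a\nabla_{\mathbf e_a}g\Big\|_\infty\le C|j|^2\Gamma.$$
Since $\sum_jj_a\mu_j=0$ for each $a$, the first differences cancel. Hence
$$\Big\|\sum_j\mu_j\cdot\nabla_jg\Big\|_\infty\le C\mu\Gamma.$$

It remains to estimate $\Gamma$. By (5.1) and (5.3),
$$\nabla_sg(k)=g_{f'(W)\tau_{-s}}(k)+g_{\rho_{-s}f(W)}(k)-g_{\rho_sf(W)}(k-s)+Q_s^{-1}\mathbb E(\mathrm{Err}\,1_{J=-s}1_{Y=k}).$$
Apply $\nabla_t$. The last term contributes at most $2\|\chi\omega\Delta W\|_*$. For the other three, use (5.2) together with
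$$|\Delta(f'(W)\tau_s)|\le|\Delta\tau_s|+\tau\omega,\qquad|\Delta(\rho_sf(W))|\le|\Delta\rho_s|+\rho|\Delta W|.$$
We also have $\|\tau\rho\|_*\le\|\chi\rho\Delta W\|_*$, because $\tau\le\mathbb E(\chi|\Delta W|\mid X)$. Altogether,
$$\mu\Gamma\le C\mathcal E+C\mu\|\chi(|\Delta W|+\tau)\omega\|_*,$$
and the lemma follows. ∎

### 5.1. Proof of Theorem 2.1

Let $f$ be the standard solution of $f'(w)-wf(w)=h(w)-\mathbb Eh(Z)$. We use two consequences of [CGS, Lemma 2.4]. If $h$ is 1-Lipschitz, then $|f|,|f'|,|f''|\le2$. If $0\le h\le1$, then $|f|,|f'|\le2$.

In the first case $\omega\le2|\Delta W|$, so Lemma 5.2 gives (2.1).

For (2.2) we use a smoothing recursion in the manner of [RiR], run over all values of $Y$ at once. Let
$$\Xi=\sup_kp_k\,d_{\mathcal K}\big((W\mid Y=k),Z\big)\le1.$$
Fix $\varepsilon\ge\delta$. Let $h_z$ equal $1$ on $(-\infty,z]$, equal $0$ on $[z+\varepsilon,\infty)$, and be linear in between. Then
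$$\Xi\le\varepsilon p_*+\sup_{k,z}\big|\mathbb E[(h_z(W)-\mathbb Eh_z(Z))1_{Y=k}]\big|.$$
The Stein equation for $h_z$ shows that
$$\omega\le2(1+|W|)|\Delta W|+\varepsilon^{-1}|\Delta W|\,1_{|W-z|\le\varepsilon+|\Delta W|}.$$

Put $\zeta(w)=(1+(w-z)^2/\varepsilon^2)^{-1}$. The last indicator is at most $3(1+|\Delta W|^2/\delta^2)\zeta(W)$. Conditioning on $X$ and using $V_\delta\le\delta+(V_\delta-\delta)_+$, we get
$$\|\Theta\omega\|_*\le2\|(1+|W|)\Theta\Delta W\|_*+\frac3\varepsilon\Big(\delta\|\zeta(W)\|_*+\|(V_\delta-\delta)_+\|_*\Big).$$
The function $\zeta$ has total variation $2$, and $\mathbb E\zeta(Z)\le2\varepsilon$. Hence $\|\zeta(W)\|_*\le2\Xi+2\varepsilon p_*$. By Lemma 5.2, there is $C_1=C_1(S)\ge1$ with
$$\Xi\le\varepsilon p_*+C_1\Big(\mathcal E+\|(1+|W|)\Theta\Delta W\|_*+\delta p_*+\frac\delta\varepsilon\,\Xi+\frac{\|(V_\delta-\delta)_+\|_*}\varepsilon\Big).$$
Take $\varepsilon=2C_1\delta$ and move $\Xi/2$ to the left side. ∎

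### 5.2. Proof of Proposition 2.2

Take $D=\Delta W1_{J=-1}/(\lambda\psi)$ and $Q_{\pm1}=Q$. Then $M_1=a_+W+R_{1,+}/\psi$, and all other $M_j$ vanish. Also $R_1=(R_{1,+}+R_{1,-})/\psi$ and $R_2=R_{2,-}/\psi$.

Let $f$ solve the Stein equation for a 1-Lipschitz $h$. The right side of (1.1) is
$$g_{Wf(W)}(k)+\psi^{-1}\big(g_{R_{1,-}f(W)}(k)+g_{R_{1,+}f(W)}(k-1)\big)+a_+\nabla_1g_{Wf(W)}(k).$$
The left side differs from $g_{(1+R_2)f'(W)}(k)$ by at most $\mathbb E(|\Delta W|^31_{Y=k})/(\lambda\psi)$.

The function $wf(w)=f'(w)-h(w)+\mathbb Eh(Z)$ is 3-Lipschitz and is bounded in absolute value by $2|w|$. Applying (5.1) to $U=Wf(W)$, with $\rho_{\pm1}=R_{0,\pm}/Q$, gives the remaining terms of the bound. ∎

### 5.3. Proof of Theorem 2.3

The case $\sigma<1$ is trivial. Since $|\Delta|U||\le|\Delta U|$, we may assume $U\ge0$.

Hölder's inequality gives $\mathbb E(|V|1_{Y=k})^r\le p_*^{r-1}\mathbb E(|V|^r1_{Y=k})$ for any $V$. Sum over $k$ and use (5.1). For $g=g_U$, this yields
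$$\|g\|_{\ell^r}+\sigma\max_s\|\nabla_sg\|_{\ell^r}\le3p_*^{1-1/r}\big(\|U\|_{2r}+\sigma\|\chi\Delta U\|_r\big).\tag{5.4}$$

Next we use the standard dyadic proof of Morrey's inequality. Let $\mathcal A_Lg(k)$ be the average of $g$ over $k+\{0,\dots,L-1\}^m$. Then $|\mathcal A_Lg|\le L^{-m/r}\|g\|_{\ell^r}$. The difference $\mathcal A_{2L}g-\mathcal A_Lg$ is an average of terms $\mathcal A_L\nabla_jg$ with $|j|\le\sqrt mL$. So
$$|\mathcal A_{2L}g-\mathcal A_Lg|\le CL^{1-m/r}\max_s\|\nabla_sg\|_{\ell^r}.$$
Telescope over dyadic $L$ from $1$ to the largest power of two not exceeding $\sigma$. Since $r>m$, (5.4) gives
$$\|U\|_*=\|g\|_\infty\le C\sigma^{-m/r}p_*^{1-1/r}\big(\|U\|_{2r}+\sigma\|\chi\Delta U\|_r\big).$$
Taking $U=1$ shows that $p_*\le C\sigma^{-m}$. Substituting this back proves the theorem. ∎

### 5.4. Proof of Theorem 3.1

Let $h$ be 1-Lipschitz and put $h_\varepsilon=\mathbb Eh(\cdot+\varepsilon Z)$. Then $|h-h_\varepsilon|\le\varepsilon\sqrt d$. The gradient of the Ornstein–Uhlenbeck solution for $h_\varepsilon$ is
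$$f(w)=-\int_0^\infty e^{-t}\,\mathbb E\,(\operatorname{grad}h)(e^{-t}w+v_tZ)\,dt,\qquad v_t^2=1-e^{-2t}+\varepsilon^2.$$
It satisfies $\operatorname{div}f(w)-w\cdot f(w)=h_\varepsilon(w)-\mathbb Eh_\varepsilon(Z)$.

Differentiating the Gaussian kernel bounds the derivatives of $f$ of order $l$ by $C\int_0^\infty e^{-t}v_t^{-l}\,dt$. This is at most $C$ for $l=0,1$, and at most $C\log(2/\varepsilon)$ for $l=2$. Now apply Lemma 5.2. ∎

## 6. Closing remarks and further work

### 6.1. Range of $\Delta Y$

Our bounds are effective when some fixed generating set of jumps occurs with non-negligible probability. This fails when $Y$ is the triangle count of a dense random graph, whose typical nonzero jumps have order $n$. That example is mentioned after Question 2 of [DT], and we do not cover it. Fourier methods for such counts are developed in [SS, SSZ].

**Question 1.** Can Lemma 5.1 be replaced by a transfer estimate that works in that example?

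### 6.2. Dimensions and moments

Theorem 3.1 contains a logarithm, as does the third-moment bound in [DT, Theorem 3.1]. It is harmless in Theorem 4.2, but we have not generalized the logarithm-free fourth-moment bound of [DT]. We have also not optimized the moment assumptions in Theorem 4.1.

**Question 2.** How fast may $m$ grow with $n$ in Theorem 4.1?

## Appendix A. Computations for Lemma 4.3

The passage from (P) to higher and exponential moments follows Aida and Stroock [AS]. Higher-order concentration of centered subgraph counts in this model was developed in [SaS, FLSW]. We prove the versions we need, including their lossless conditional forms.

Counting embeddings gives $|\partial_e\mathcal H|\le C$, and $|\partial_{e'}\partial_e\mathcal H|\le Cn^{2-|e\cup e'|}$ for $e'\ne e$. Hence
$$c\le\pi_e\le1-c,\qquad|\partial\pi_e|\le Cn^{-1/2},\qquad\sum_e|\partial_{e'}\pi_e|\le C.\tag{A.1}$$
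By vertex symmetry, $\mathbb E\xi_e=\mathbb E\eta_e=(\mathbb EY-k)/N=O(n^{-1})$. So $c\le p\le1-c$ for large $n$. Moreover,
$$\mathbb P(J=1\mid X)=\operatorname{av}(1-X_e)\pi_e,\qquad\mathbb P(J=-1\mid X)=\operatorname{av}X_e(1-\pi_e).$$
Thus $Q_{\pm1}\ge c$, $\mathbb E\rho_{\pm1}=0$ and $|\partial\rho_{\pm1}|\le C/n$.

### A.1. Concentration and point probabilities

**Lemma A.1.** *If $\||\partial V|\|_r\le C_ra$ for all $r$, then $V-\mathbb EV=O_*(a)$. Moreover, $c/n\le p_k\le p_*\le C/n$.*

*Proof.* Assume $\mathbb EV=0$. Flipping $e$ leaves $\partial_eV$ unchanged and alters probabilities by a bounded factor. So the mean value theorem gives
$$\mathbb E\big|\partial|V|^l\big|^2\le C_l\,\mathbb E|V|^{2l-2}|\partial V|^2\le C_l\|V\|_{2l}^{2l-2}a^2.\tag{A.2}$$
Applying (P) to $|V|^l$ yields $\|V\|_{2l}^2\le\|V\|_l^2+C_la^2$. Starting from $\|V\|_2\le Ca$, we get $\|V\|_r\le C_ra$ for all $r$.

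In particular $\|\rho\|_4\le C/n$. So Theorem 2.3 applies with $r=2$ and $\sigma=cn$, and $p_*\le C/n$. Every $U$ satisfies $\mathbb E|\Delta U|^2\le N^{-1}\mathbb E|\partial U|^2$. Taking $U=|V|^l$ in Theorem 2.3 and using (A.2) proves $V=O_*(a)$.

For the lower bound, let $V=n\rho_{\pm1}$ and $M(t)=\mathbb Ee^{tV}$. Since $|\partial V|\le C$, applying (P) to $e^{tV/2}$ gives $M(t)\le M(t/2)^2+Ct^2M(t)$ for $|t|\le1$. Iterating, for small $|t|$,
$$M(t)\le\prod_{i\ge0}(1-Ct^24^{-i})^{-2^i}\le C.$$
Put $\bar\rho_i=\mathbb E(\rho\mid Y=i)$ and $z_i=p_ie^{cn\bar\rho_i}$. For small $c$, Jensen's inequality gives $\sum_iz_i\le C$.

By exchangeability,
$$p_i\,\mathbb P(J=1\mid Y=i)=p_{i+1}\,\mathbb P(J=-1\mid Y=i+1).$$
Both conditional probabilities are bounded below when $|i-\mathbb EY|=O(n)$. In that range, $L_i=\max(0,-\log(np_i))$ therefore satisfies $|L_{i+1}-L_i|\le C(\bar\rho_i+\bar\rho_{i+1})$. The inequality $x\le L+e^{x-L}$ gives $cn\bar\rho_i\le L_i+nz_i$. Consequently,
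$$|L_{i+1}-L_i|\le\frac Cn(L_i+L_{i+1})+C(z_i+z_{i+1}).$$

By (P), $\operatorname{Var}Y\le C_0N$. So some $i_0$ within $O(n)$ of $\mathbb EY$ has $L_{i_0}\le C$. The discrete Gronwall inequality over the $O(n)$ steps from $i_0$ to $k$ gives $L_k\le C$. ∎

In particular, $\rho=O_*(n^{-1})$ and $\eta_e=O_*(n^{-1/2})$.

### A.2. Rooted averages

Consider a graph $K$ of bounded size in which some vertices, the *roots*, are distinct elements of $\{1,\dots,n\}$. The other $\ell$ vertices are *free*, and none of them is isolated. Average $\prod_{e\in K}\xi_e$ over injective placements of the free vertices away from the roots. We call the result an *$\ell$-average*.

An average is *reduced* if no edge joins two roots. Every average is a reduced one times a factor bounded by $1$. By symmetry, its mean $\nu_K$ depends only on the underlying graph with isolated vertices deleted.

**Lemma A.2.** *Every $\ell$-average is $O_*(n^{-\min(\ell,2)/2})$. A reduced $\ell$-average $\gamma$ satisfies $\gamma-\mathbb E\gamma=O_*(n^{-\min(\ell,3)/2})$. Moreover, $\nu_K=O(n^{-1})$ for nonempty $K$, $\nu_K=O(n^{-3/2})$ if $v(K)=4$, and $\nu_K=O(n^{-2})$ if $v(K)\ge5$.*

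*Proof.* Let $\gamma$ be a reduced $\ell$-average with $\ell\ge1$. If $e$ joins two roots, then $\partial_e\gamma=0$. For the $O(n)$ pairs $e$ containing one root, $\partial_e\gamma$ is a combination of $(\ell-1)$-averages with coefficients $O(n^{-1})$. For the remaining pairs, it is a combination of $(\ell-2)$-averages with coefficients $O(n^{-2})$, and it vanishes if $\ell=1$.

Suppose that all $i$-averages are $O_*(a_i)$. Then Minkowski's inequality and Lemma A.1 give
$$\gamma-\mathbb E\gamma=O_*\big(n^{-1/2}a_{\ell-1}+n^{-1}a_{\ell-2}\big),\tag{A.3}$$
where the second term is absent for $\ell=1$.

To estimate means, let $v(K)\ge3$. Root $K$ at the ends of an edge $e$ and delete $e$. This gives a reduced $(v(K)-2)$-average $\gamma$ that does not involve $X_e$. Hence
$$\nu_K=\mathbb E\xi_e\gamma=\mathbb E\eta_e\gamma=\operatorname{Cov}(\eta_e,\gamma)+O(n^{-1})\,|\mathbb E\gamma|.\tag{A.4}$$

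Start with $a_i=1$. Then (A.3) bounds the fluctuations of all reduced averages by $n^{-1/2}$. By (A.4) and $\mathbb E\xi_e=O(n^{-1})$, we get $\nu_K=O(n^{-1})$ for every nonempty $K$. So we may take $a_i=n^{-1/2}$ for $i\ge1$.

A second use of (A.3) gives $a_i=n^{-1}$ for $i\ge2$. A third gives fluctuations $O_*(n^{-3/2})$ for $\ell\ge3$. The remaining bounds on $\nu_K$ follow from (A.4) and the Cauchy–Schwarz inequality. ∎

### A.3. Proof of Lemma 4.3

**Products.** Let $\gamma$ be a reduced $\ell$-average rooted at $i,j$, with $\ell\ge1$. In the product $u_a\gamma$, separate the placements in which the free vertex of $u_a$ coincides with a free vertex of $\gamma$. Remove repeated edges using $\xi^2=pq+(q-p)\xi$. This gives
$$u_a\gamma=\Big(1-\frac\ell{n-2}\Big)\gamma^++\frac1{n-2}\gamma^-.\tag{A.5}$$
For $a=1$, $\gamma^+$ is the sum of the two averages obtained by joining a new free vertex to $i$ or to $j$. For $a=2$, it is the average obtained by joining a new free vertex to both. The term $\gamma^-$ is a bounded combination of reduced averages with at least $\ell-1$ free vertices.

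The operation $\operatorname{av}$ turns a rooted average into an unrooted one. Write $2K_2$ for two disjoint edges, and $P_4$, $C_4$ for the path and cycle on four vertices. By (A.5) and Lemma A.2, up to errors $O_*(n^{-2})$,
$$\operatorname{av}u_1^2=2\gamma_\wedge+\frac{2pq}n+2\gamma_{2K_2},\qquad\operatorname{av}u_1u_2=2\gamma_{P_4},\qquad\operatorname{av}u_2^2=\frac{p^2q^2}n+\gamma_{C_4}.\tag{A.6}$$

**Expansion of $\eta_e$.** For unrooted $K$, the variable $N\partial_e\gamma_K$ is a bounded combination of reduced $(v(K)-2)$-averages rooted at the ends of $e$. In particular, $\partial_e\gamma_K=O_*(n^{-3})$ when $v(K)\ge4$. By (4.2) and (4.3),
$$\partial_e\mathcal H=h_0+\frac{\theta_1u_1+\theta_2u_2}{pq}+\Psi_e+O_*(n^{-3/2}).$$
Here $h_0$ is deterministic. The term $\Psi_e$ is a bounded combination of reduced averages with at least two free vertices, with coefficients independent of $e$.

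The difference $\partial_e\mathcal H-h_0$ is $O_*(n^{-1/2})$ and has mean $O(n^{-1})$. So Taylor's formula and $\mathbb E\pi_e=p+O(n^{-1})$ give $\varphi(h_0)=p+O(n^{-1})$. Hence $\varphi'(h_0)=pq+O(n^{-1})$. Expand $\varphi$ to second order and apply (A.5) to the quadratic term. We obtain
$$\eta_e=\theta_1u_1+\theta_2u_2+b_0+\widetilde\Psi_e+O_*(n^{-3/2}),\tag{A.7}$$
where $b_0=O(n^{-1})$ is deterministic and $\widetilde\Psi_e$ has the same form as $\Psi_e$.

**The bound on $\theta_1$.** By (A.6), (A.7) and Lemma A.2,
$$2\nu_\wedge=\mathbb E\eta_eu_1=\theta_1\mathbb Eu_1^2+O(n^{-3/2}),\qquad\mathbb Eu_1^2=2\nu_\wedge+\frac{2pq}n+O(n^{-3/2}).$$
Thus $(1-\theta_1)\mathbb Eu_1^2=2pq/n+O(n^{-3/2})$. Since $0\le\mathbb Eu_1^2\le C/n$, we conclude that $1-\theta_1\ge c$ for large $n$. This completes part (i).

**Graphs on four vertices.** We show that $\nu_K=O(n^{-2})$ when $v(K)=4$. With $\gamma$ as in (A.4), equations (A.5) and (A.7) give
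$$\nu_K=\theta_1\mathbb Eu_1\gamma+\theta_2\mathbb Eu_2\gamma+O(n^{-2}),\qquad\mathbb Eu_a\gamma=\mathbb E\gamma^++O(n^{-2}).$$
There are three cases.

- Suppose some edge of $K$ has both ends of degree at least two, and choose it as $e$. Every graph in $\gamma^+$ then has five non-isolated vertices, so $\nu_K=O(n^{-2})$.
- Suppose $K$ is the star with three edges. Joining the new vertex only to the center reproduces $K$, and the other graphs have five non-isolated vertices. So $(1-\theta_1)\nu_K=O(n^{-2})$.
- Otherwise $K=2K_2$. Expand $\mathbb E(\sum_e\xi_e)^2=\mathbb E(Y-k)^2=O(n^2)$ and use $\nu_\wedge=O(n^{-1})$. This gives $N\binom{n-2}2\nu_K=O(n^2)$.

For unrooted $K$ with $v(K)\ge4$, Lemma A.1 and the bound on $\partial_e\gamma_K$ give $\gamma_K-\nu_K=O_*(n^{-2})$. Together with Lemma A.2, this proves part (ii).

**Part (iii).** The first three formulas now follow from (A.6).

By (A.5), $\operatorname{av}\xi_eu_au_b$ and $\operatorname{av}\widetilde\Psi_eu_a$ each consist of two kinds of terms. The first kind are unrooted averages on at least four vertices. The second kind are $O(n^{-1})$ multiples of unrooted averages of nonempty graphs. Both kinds are $O_*(n^{-2})$ by part (ii). Also $b_0\operatorname{av}u_a=O_*(n^{-2})$ by (4.3). Multiplying (A.7) by $u_a$ and averaging gives the last formula. ∎
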